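\documentclass[11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\renewcommand\phi{\varphi}
\newcommand\eps{\varepsilon}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\F{\mathbb{F}}
\newcommand\K{\mathbb{K}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frac}{Frac}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}{Question}

\title[The optimal dilation factor for real-rootedness]{The optimal dilation factor for the real-rootedness of Ehrhart $h^\ast$-polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Veronese construction, Ehrhart $h^\ast$-polynomial, real-rooted polynomials, Kneser's theorem}
\subjclass[2020]{05A15, 11P70, 13A02, 26C10, 52B20}

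\begin{document}

\begin{abstract}
We study the dilates $rP$ of a $d$-dimensional lattice polytope $P$ whose $h^\ast$-polynomial has degree $s$. Jochemko proved that the $h^\ast$-polynomial of $rP$ is real-rooted for $r\geq s$, and hence for $r\geq d$. We show that $r\geq (d+1)/2$ suffices, and that this bound is optimal in every dimension. The proof combines Kneser's addition theorem for field extensions with oscillation properties of the Veronese operator.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $P\subset\R^d$ be a $d$-dimensional lattice polytope. Its $h^\ast$-polynomial is defined by
\[
\sum_{m\geq 0}|mP\cap\Z^d|\,t^m \ = \ \frac{h^\ast(P)(t)}{(1-t)^{d+1}} .
\]
It has nonnegative integer coefficients and degree $s\leq d$. Replacing $P$ by $rP$ retains every $r$-th term of the series, which is the Veronese construction. We ask how large $r$ must be to force all roots of $h^\ast(rP)$ to be real.

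Brenti and Welker~\cite{BW} proved that this happens for all large $r$. Beck and Stapledon~\cite{BS} found that the threshold can be bounded in terms of $d$ alone, and they conjectured that $r\geq d$ is enough. Higashitani~\cite{Hig} obtained log-concavity for $r\geq s$, and Jochemko~\cite[Theorem~1.1]{J} settled the conjecture by proving real-rootedness in the same range. Zhang~\cite{Zhang} gave another proof, which reaches smaller $r$ under additional hypotheses such as log-concavity of $h^\ast(P)$. Later work concerns symmetric decompositions~\cite{J2}, polytopes of large width~\cite{Nill}, and properties that dilation preserves~\cite{Liu}. To our knowledge, $r\geq s$ has remained the best published bound for arbitrary lattice polytopes.

Jochemko's theorem holds for every numerator with nonnegative coefficients, and in that generality it is sharp. For lattice polytopes she showed sharpness when $s\leq (d+1)/2$, and she asked what happens for larger $s$ \cite[Section~6]{J}. Our main result is that the threshold stops growing at this point.

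\begin{thm}\label{thm:main}
Let $P$ be a $d$-dimensional lattice polytope and let $s=\deg h^\ast(P)$. Then $h^\ast(rP)$ has only negative, real roots for every positive integer
\[
r \ \geq \ \min\Bigl\{s,\frac{d+1}{2}\Bigr\}.
\]
Moreover, for every $d\geq 2$ there is a $d$-dimensional lattice simplex $P$ such that $h^\ast(\lfloor d/2\rfloor P)$ has a non-real root.
\end{thm}

Thus the optimal uniform dilation factor for real-rootedness in dimension $d$ is $\lceil (d+1)/2\rceil$.

The proof exhibits points at which $h^\ast(rP)$ alternates in sign. The value at such a point is a linear form in the coefficients of $h^\ast(P)$, so we need inequalities for these coefficients that go beyond nonnegativity. They are derived in Section~\ref{sec:add}. Section~\ref{sec:waves} describes the linear forms, and Section~\ref{sec:pos} combines the two. The first part of Theorem~\ref{thm:main} is proved in Section~\ref{sec:roots} and the second in Section~\ref{sec:opt}. Section~\ref{sec:open} records what remains open.

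\section{Addition theorems}\label{sec:add}

Addition theorems were brought into Ehrhart theory by Stapledon~\cite{Stap}, who applied them to the finite groups attached to simplices. For spanning polytopes, inequalities of a similar shape were obtained in~\cite{HKN}. We work in the fraction field of the Ehrhart ring and use orthogonal complements as in~\cite{BSZ}. Compare also the use of such filtrations for scrollar invariants in~\cite{Vem}.

Throughout we put $n=d+1$ and write
\[
h=h^\ast(P)=t^{q_1}+\cdots+t^{q_N},\qquad 0=q_1\leq\cdots\leq q_N=s,\qquad H(i)=|\{j: q_j\leq i\}| .
\]

\subsection{Two filtrations}
Let $R$ be the graded semigroup ring over $\C$ of the lattice points in the cone over $P$, and let $\Omega$ be the ideal spanned by the interior monomials. Then $R$ is a Cohen--Macaulay domain of dimension $n$ with canonical module $\Omega$, and $R/\Omega$ is Gorenstein of dimension $d$ \cite[Chapters~3 and~6]{BH}. We write $R_Q$ and $\Omega_Q$ for the corresponding objects of a facet $Q$.

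Fix a complete flag of faces $\varnothing=P_{-1}\subset P_0\subset\cdots\subset P_d=P$. For $0\leq i\leq d$ let $f_i\in R_1$ be a generic linear combination of the monomials of the vertices outside $P_{i-1}$. On the torus orbit of a $g$-dimensional face, $f_0,\ldots,f_g$ are generic members of linear systems without base points, so they have no common zero there. Hence $R$ is a finite free module over $S=\C[f_0,\ldots,f_d]$, with a basis in degrees $q_1,\ldots,q_N$. Likewise $R/\Omega$ and all $R_Q$ are finite and free over $S'=\C[f_0,\ldots,f_{d-1}]$.

Since $\Omega\cong\Hom_S(R,S(-n))$, there is an $S$-linear map $\tr\colon\Omega\to S$ of degree $-n$, unique up to a scalar, and $\tr(xy)$ is a perfect pairing $\Omega\times R\to S$. Let $\F\subseteq\K$ be the fraction fields of $S\subseteq R$, and extend $\tr$ to an $\F$-linear form on $\K$. Dimensions are taken over $\F$, and $\perp$ refers to the pairing. For subspaces $A$ and $B$, the span of all products is denoted by $AB$.

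Let $V_i$ and $W_i$ be the $\F$-spans of the elements of degree at most $i$ in $R$ and in $\Omega$. Using dual bases we see that
\[
V_0=\F,\quad \dim V_i=H(i),\quad W_i=V_{n-1-i}^\perp\subseteq V_i,\quad V_iV_j\subseteq V_{i+j},\quad V_iW_j\subseteq W_{i+j}.
\]

\begin{lem}\label{lem:trace}
We have $\tr(1)\neq 0$.
\end{lem}
\begin{proof}
We use induction on $d$, the case $d=0$ being clear. Let $\mathfrak q$ be the kernel of $R\to R_Q$ for $Q=P_{d-1}$, and let $\mathfrak p=f_dS$. Among the primes of the facets only $\mathfrak q$ contains $f_d$, so $\Omega_{\mathfrak p}=\mathfrak q_{\mathfrak p}$. Therefore $x\mapsto \tr(f_dx)\bmod\mathfrak p$ is a well-defined $S'$-linear map $R_Q\to\Frac S'$. It is nonzero, because otherwise $\tr(R)\subseteq S_{\mathfrak p}$ and $1\in\Omega_{\mathfrak p}$. It has degree $-d$, and it sends $\Omega_Q$ into $S'$ since $f_d\Omega_Q\subseteq\Omega$. So it is a nonzero multiple of the form $\tr$ of $Q$, and by induction it does not vanish at $1$.
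\end{proof}

We use the following linear version of Kneser's theorem. It holds in every separable field extension.

\begin{thm}[Hou, Leung and Xiang~\cite{HLX}]\label{thm:kneser}
Let $A,B\subseteq\K$ be nonzero subspaces. Then the stabilizer $L=\{x\in\K: xAB\subseteq AB\}$ is a field, and $\dim AB\geq\dim LA+\dim LB-\dim L$.
\end{thm}

Part (ii) of the next lemma is the linear Kemperman theorem of Eliahou and Lecouvey~\cite{EL}.

\begin{lem}\label{lem:products}
Let $A,B\subseteq\K$ be subspaces.
\begin{enumerate}
\item[(i)] Let $L$ be an intermediate field. If $A$ and $B$ lie in $L$-subspaces $\tilde A$ and $\tilde B$, with codimensions summing to less than $\dim L$, then $AB=\tilde A\tilde B$.
\item[(ii)] If $\tr$ vanishes on $A+B+AB$, then $\dim(A+B+AB)\geq\dim A+\dim B$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) For $a\in\tilde A$ and $b\in\tilde B$, the dimensions of $\{x\in L:xa\in A\}$ and $\{x\in L:xb\in B\}$ sum to more than $\dim L$. So no nonzero linear form on $L$ vanishes on their product. This product is therefore $L$, and $ab\in AB$.

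(ii) Let $A'=\F\oplus A$ and $B'=\F\oplus B$, and let $L$ be the stabilizer of $A'B'=\F\oplus(A+B+AB)$. By Lemma~\ref{lem:trace} the pairing is nondegenerate on $L$. Since $A'\perp B$, we get $\dim(L\cap A')+\dim(L\cap B')\leq\dim L+1$. Now apply Theorem~\ref{thm:kneser}, using $LA'\supseteq L+A'$ and $LB'\supseteq L+B'$.
\end{proof}

\subsection{The boundary}
The Hilbert series of $R/\Omega$ is $h^\partial(t)/(1-t)^d$, where
\[
h^\partial(t)=\sum_k h^\partial_kt^k=\frac{h(t)-t^nh(1/t)}{1-t}.
\]

\begin{prop}\label{prop:boundary}
Let $H^\partial(i)=h^\partial_0+\cdots+h^\partial_{i-1}$. Then $H^\partial(i)+H^\partial(j)\leq H^\partial(i+j)$ for all $i,j\geq1$ with $i+j\leq n$.
\end{prop}
\begin{proof}
In this proof the base field is $\Frac S'$. Let $\bar R=R/\Omega$, and let $U_i$ be the span of its elements of degree at most $i$ in $\bar R\otimes\Frac S'=\prod_Q\Frac R_Q$. Then $\dim U_{i-1}=H^\partial(i)$.

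We recall the Dyson transform (see \cite{HLX,BL}). For subspaces $A,B$ containing $1$ there are a subalgebra $L$ and an $L$-module $M$ with
\[
B\subseteq M\subseteq AB,\qquad \dim L+\dim M\geq\dim A+\dim B .
\]
Indeed, if $AB=B$, let $M=B$ and let $L$ be generated by $A$. Otherwise $Ax\not\subseteq B$ for some unit $x\in B$, because units span $B$. Then pass to $(A\cap Bx^{-1},B+Ax)$ and use induction on $\dim A$.

Apply this to $A=U_{i-1}$ and $B=U_{j-1}$, so that $M\subseteq U_{d-1}$. The algebra $L$ is a product of fields $eL$, where $e$ runs over its primitive idempotents. It suffices to show $eU_1M\neq eM$ for each $e$, since then $\dim U_{i+j-1}\geq\dim U_1M\geq\dim M+\dim L$.

Suppose that $eU_1M=eM$, and choose a facet $Q$ on which $e$ equals $1$. The product of the vertex monomials of $Q$ lies in $eM$ and vanishes on all other facets. So $eM$ contains the subfield of $\Frac R_Q$ generated by these monomials. In particular, it contains the $S'$-module $\Omega'\subseteq\Omega_Q$ spanned by the monomials with exponents in the lattice generated by the vertices of $Q$.

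Now $\Omega'$ is a direct summand of $\Omega_Q$. Also $\Omega_Q=\Hom_{\bar R}(R_Q,\bar R)$ is a direct summand of $\bar R$ over $S'$, because $\bar R$ is Gorenstein and the inclusion is dual to the surjection $\bar R\to R_Q$ of free $S'$-modules. Finally, $\Omega'$ is the canonical module of $Q$ for the smaller lattice, so it has a basis element of degree $d$. This element belongs to a homogeneous basis of $\bar R$. Hence it is not in $U_{d-1}$, a contradiction.
\end{proof}

\subsection{A dichotomy}
From here until the end of Section~\ref{sec:roots} we fix an integer $r$ with
\begin{equation}\label{eq:range}
r<s<n\leq 2r .
\end{equation}
In particular $r\geq2$ and $n\geq4$. Let $Y$ be the multiset $\{2r-q_1,\ldots,2r-q_N\}$. The number of its elements that are at most $x$ is
\[
G(x)=N-H(2r-1-x)=\dim W_{x-2r+n}.
\]
Let $\nu$ be minimal with $H(\nu)>N/2$, and put
\[
\lambda=2r-s,\qquad \delta=r-\nu .
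\]

A multiset of positive integers is \emph{superadditive below $b$} if its counting function $g$ satisfies $g(x)+g(y)\leq g(x+y)$ whenever $x,y\geq0$ and $x+y<b$. In that case, if $u\leq b$ and $w_1\leq\cdots\leq w_k$ are its elements smaller than $u$, then
\begin{equation}\label{eq:reflect}
w_i+w_{k+1-i}\geq u\quad\text{for all } i .
\end{equation}

Part (i) of the next lemma restates inequalities of Hibi~\cite{Hibi} and Stanley~\cite{Stanley}.

\begin{lem}\label{lem:Y}\leavevmode
\begin{enumerate}
\item[(i)] We have $Y\subset[\lambda,2r]$. The sum of the $j$-th smallest and the $j$-th largest element of $Y$ lies in $[2r,2r+\lambda]$.
\item[(ii)] $Y$ is superadditive below $2r$.
\item[(iii)] We have $r-n/2\leq\delta\leq\lambda/2$ and $G(r+\delta-1)<N/2$.
\end{enumerate}
\end{lem}
\begin{proof}
The inclusions $W_i\subseteq V_i$ give $q_j+q_{N+1-j}\leq n$. Lemma~\ref{lem:products}(i) with $L=\K$ gives $q_j+q_{N+1-j}\geq s$ and $2\nu\geq s$. Lemma~\ref{lem:products}(ii) gives $\dim W_i+\dim W_j\leq\dim W_{i+j}$ for $i,j\geq0$ with $i+j<n$, which implies (ii). For $i=\lfloor n/2\rfloor$ we have $V_i\supseteq\F\oplus V_i^\perp$, so $\nu\leq n/2$. Finally $G(r+\delta-1)=N-H(\nu)$.
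\end{proof}

We call $P$ \emph{exceptional} if there is a field $\F\subseteq L\subsetneq\K$ with $\dim LV_r=(N+\dim L)/2$.

\begin{prop}\label{prop:shift}
If $P$ is not exceptional, then $2G(x+r)\geq N+G(x)+G(x+\delta)$ for all integers $\delta\leq x<r$.
\end{prop}
\begin{proof}
Let $i=r-1-x$, $V=V_i$, $W=V_{i+\nu}^\perp$ and $W'=V_{i+r}^\perp\subseteq W$. Suppose that the claim fails, that is, $2\dim V+\dim W+\dim W'>N$. Then $\dim V+\dim W>N/2$, and $W\neq0$ because $i<\nu$. Let $L$ be the stabilizer of $VW$ and $l=\dim L$. As $VW\perp V_\nu$, Theorem~\ref{thm:kneser} gives
\[
\dim VW<N/2<\dim LV+\dim LW\leq\dim VW+l .
\]
These dimensions and $N$ are multiples of $l$. Hence $\dim VW=(N-l)/2$ and $\dim LV+\dim LW=(N+l)/2$. It follows that $\dim V+\dim W'>(N-l)/2$, so $VW'=VW$ by Lemma~\ref{lem:products}(i). Thus $VW\perp LV_r$, which forces $\dim LV_r=(N+l)/2$. As $VW\neq0$, we have $L\neq\K$, and $P$ is exceptional.
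\end{proof}

\begin{prop}\label{prop:chains}
Let $P$ be exceptional. Then $n\geq 3(r+1)/2$. There are positive integers $l,c,\eps$ with $l\mid c$ such that $Y$ is the disjoint union of a multiset $Y_0$ of size $l$ and multisets $\{y_1\leq\cdots\leq y_c\}$ and $\{r+x_1\leq\cdots\leq r+x_c\}$, where
\begin{enumerate}
\item[(i)] $1\leq x_j\leq y_j-\eps$ and $r-x_{c+1-j}\leq y_j\leq r-1$ for all $j$;
\item[(ii)] $x_l=\eps$, and $x_{j+l}\leq y_j+\eps$ for $j\leq c-l$;
\item[(iii)] $Y_0$ and $\{y_1,\ldots,y_c\}$ are superadditive below $r$.
\end{enumerate}
In particular $2\eps\leq r-1$. If $n$ is even, then $\{n-q_1,\ldots,n-q_N\}$ has a decomposition satisfying \textup{(i)} and \textup{(ii)} with $n/2$ in place of $r$.
\end{prop}
\begin{proof}
Let $l=\dim L$, $X=(LV_r)^\perp$ and $c=\dim X=(N-l)/2$. Then $X\subseteq W_{n-1-r}\subseteq V_r$. The $L$-space $X$ does not contain $1$, so $X^\perp=LV_r=L\oplus X$ and $X^\perp\cap L^\perp=X$.

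Let $a_j$ and $b_j$ be the least $i$ with $\dim(V_i\cap X)\geq j$ and $\dim(W_i\cap X)\geq j$, respectively. Then $1\leq a_j\leq b_j\leq n-1-r$. The $a_j$ and the $n-b_j$ form disjoint submultisets of $\{q_1,\ldots,q_N\}$. Put
\[
y_j=2r-n+b_j,\qquad x_j=r-a_{c+1-j},\qquad \eps=x_l .
\]

Let $\varpi\colon L\oplus X\to L$ be the projection. It satisfies $\tr\circ\varpi=\tr$. If $v$, $v'$ and $vv'$ lie in $V_r$, then $vv'-\varpi(v)\varpi(v')\in X^\perp\cap L^\perp$, so $\varpi(vv')=\varpi(v)\varpi(v')$. Hence Lemma~\ref{lem:products}(ii) applies to each of the families $V_i\cap X$, $W_i\cap X$ and $\varpi(W_i)$, as long as the indices sum to at most $r$. The last two give (iii). The first gives $a_{i+j}\leq a_i+a_j$, which implies (ii).

In (i) only $x_j\leq y_j-\eps$ needs proof. It says that $b_j+a_{c+1-j}+a_{c+1-l}\geq n$. If this fails, there are subspaces $B,C,C'\subseteq X$ with $BC\perp C'$, $\dim B+\dim C>c$ and $\dim C'>c-l$. Then $T=(L+B)(L+C)$ is orthogonal to $C'$, so $\dim T<c+2l$. Let $L'$ be the stabilizer of $T$. The field $LL'\subseteq T$ is orthogonal to $LC'=X$, so it lies in $L\oplus X$. By Lemma~\ref{lem:trace} the pairing is nondegenerate on $LL'$, so $LL'\cap X=0$. Thus $L'\subseteq L$, and $\dim L'$ divides $c+2l$. Theorem~\ref{thm:kneser} now gives $\dim T\geq c+2l$, a contradiction.

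The inequality just proved also yields $n\leq3(n-1-r)$. For the last assertion, replace $r$ by $n/2$ in the definitions of $y_j$ and $x_j$.
\end{proof}

\section{Waves}\label{sec:waves}

Write $\Delta\phi(y)=\phi(y+1)-\phi(y)$. A \emph{wave of order $k$} with \emph{multiplier} $\xi\in(0,1]$ is a function $\phi\colon\Z\to\R$ such that $\phi(y+r)=-\xi\phi(y)$ and the support of $\Delta^k\phi$ is a single residue class modulo $r$. These are discrete analogues of Schoenberg's exponential splines~\cite{Schoenberg}. We extend waves to $\R$ by linear interpolation and put
\[
E_a(x)=\phi(a+x)+\phi(a-x),\qquad O_a(x)=\phi(a+x)-\phi(a-x).
\]

\begin{lem}\label{lem:shape}
Let $\phi$ be a wave of order $k\geq1$.
\begin{enumerate}
\item[(i)] If $k\geq2$, there is an integer $p$ such that $\phi$ increases strictly on $[p-r,p-1]$ and weakly on $[p-1,p]$. There is exactly one zero $z\in(p-r,p)$, and $\phi>0$ on $(z,z+r)$. If $k\geq3$, then $\phi'$ is unimodal on $(p-r,p)$.
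\item[(ii)] For $a\in\frac12\Z$, each of $E_a'$ and $O_a'$ changes sign at most once on $(0,r)$.
\end{enumerate}
\end{lem}
\begin{proof}
A wave of order $1$ is constant and nonzero on blocks of $r$ consecutive integers. Part (i) follows by induction, applied to $\Delta\phi$.

For (ii), form $O_{a-1/2}$ and $E_{a-1/2}$ with $\Delta\phi$ in place of $\phi$. Their values on $(a+\frac12+\Z)\cap[0,r]$ are the slopes of $E_a$ and $O_a$. If $k=1$, each function has at most two nonzero values there. If $k\geq2$, each has at most one turning point by induction. Two sign changes would then force the values at $0$ and $r$ to be nonzero and of the same sign. But always $O(0)=0$ and $E(r)=-\frac12(\xi+\xi^{-1})E(0)$.
\end{proof}

We call $z$ a \emph{rising zero} and $p$ its \emph{peak}. From now on all waves have order at least $3$.

\begin{lem}\label{lem:slopes}
Let $\phi$ be a wave with rising zero $z$ and peak $p$.
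\begin{enumerate}
\item[(i)] If $p-r\leq u\leq y\leq v\leq p$ are integers with $u+v>2p-r$, then $\phi(y)+\phi(u+v-y)\geq\phi(u)+\phi(v)$.
\item[(ii)] If $x,y\in\frac12+\Z$ and $p-r<x\leq y<z$, then $\phi'(y)\geq\xi\phi'(x)$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $a=(u+v)/2$. We show that $E_a$ decreases weakly on $[0,p-a]$. If $E_a'(w)>0$ there, then $\phi'(a+w)>\phi'(a-w)\geq0$, and so $E_a'(r-w)=\xi^{-1}\phi'(a+w)-\xi\phi'(a-w)>0$. But $E_a'$ is negative at $p-a+\frac12\in(w,r/2]$. This contradicts Lemma~\ref{lem:shape}(ii).

(ii) Let $a=(x+y+r)/2$ and $w=a-y\in(0,r/2]$. Since $O_a(w)=-\xi\phi(x)-\phi(y)>0$, the slope of $O_a$ is positive somewhere on $(0,w)$. If the claim fails, then $O_a'(w)=\phi'(y)-\xi\phi'(x)<0$ and $O_a'(r-w)=\phi'(x)-\xi\phi'(y)>0$. Again there are two sign changes.
\end{proof}

\begin{lem}\label{lem:sandwich}
Let $\phi$ be a wave with a rising zero $z\in\frac12\Z$, and let $f(x)=\phi(z+x)$.
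\begin{enumerate}
\item[(i)] There is a concave function $\chi$ on $[0,r]$ with $\chi(x)=\chi(r-x)$ and $\xi f\leq\chi\leq f$.
\item[(ii)] If $\xi\leq\frac13$ and $0\leq u\leq v\leq\min\{3u,r\}$, then $\xi f(r-v)\leq f(u)$.
\end{enumerate}
\end{lem}
\begin{proof}
The function $E_z(x)=f(x)-\xi^{-1}f(r-x)$ vanishes at $0$ and $r$, so it has constant sign on $[0,r]$ by Lemma~\ref{lem:shape}(ii). As $E_z(x)+E_z(r-x)\leq0$, we obtain
\begin{equation}\label{eq:skew}
\xi f(x)\leq f(r-x)\qquad(0\leq x\leq r).
\end{equation}
Next, $f(r-x)\leq f(x)$ for $0\leq x\leq r/2$. For $\xi=1$ this follows from \eqref{eq:skew}. For $\xi<1$, the function $O_{z+r/2}$ vanishes at $0$ and $r/2$ and is positive at $r$, so it is nonpositive on $[0,r/2]$. In particular, $f$ attains its maximum on $[0,r]$ at some $b\leq r/2$.

The function $f$ is concave on $[0,b]$. Otherwise the unimodality of $f'$ gives an $x\leq b$ with $\int_0^xf'>\int_{-x}^0f'$, that is, $E_z(x)>0$. These three facts show that $\chi(x)=\xi f(\min\{x,r-x,b\})$ satisfies (i).

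In (ii) we have $\xi f(r-v)\leq\chi(v)$. If $u\geq b$, then $\chi(v)\leq f(v)\leq f(u)$. If $u\leq b$, concavity gives $\chi(v)\leq\xi f(\min\{3u,b\})\leq3\xi f(u)$.
\end{proof}

\section{Positivity}\label{sec:pos}

\subsection{Sums of waves}

\begin{prop}\label{prop:general}
Let $\phi$ be a wave with multiplier $\xi$.
\begin{enumerate}
\item[(i)] If $0$ is a rising zero, then $\sum_j\phi(q_j)\geq0$.
\item[(ii)] If $\lambda/2$ is a rising zero and $\xi\leq\frac13$, then $\sum_{y\in Y}\phi(y)\geq0$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Lattice pyramids do not change $h=\sum_kh_kt^k$, so we may assume $n=2r$. With $\chi$ as in Lemma~\ref{lem:sandwich}, we have $\phi(k)\geq\chi(k)$ and $\phi(2r-k)\geq-\chi(k)$ for $0\leq k\leq r$. Hence
\[
\sum_j\phi(q_j)\geq\sum_{k=0}^{r}(h_k-h_{2r-k})\chi(k)=\sum_{k=0}^{r-1}h^\partial_k\bigl(\chi(k)-\chi(k+1)\bigr).
\]
On the integers, $\chi$ is a nonnegative combination of the functions $\min\{k,r-k,i\}$ with $1\leq i\leq r/2$. For these the last sum is $H^\partial(r)-H^\partial(r-i)-H^\partial(i)$, which is nonnegative by Proposition~\ref{prop:boundary}.

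(ii) Let $y\leq y'$ be paired as in Lemma~\ref{lem:Y}(i). Put $u=y-\lambda/2$ and $v=2r+\lambda/2-y'$. Then
\begin{equation}\label{eq:uv}
\lambda/2\leq u\leq v\leq\min\{3u,2r-u\}.
\end{equation}
If $v\geq r$, both $\phi(y)$ and $\phi(y')$ are nonnegative. Otherwise $\phi(y)+\phi(y')\geq0$ by Lemma~\ref{lem:sandwich}(ii).
\end{proof}

\begin{prop}\label{prop:ordinary}
Suppose that $P$ is not exceptional, and let $m=r+\delta$. Let $\phi$ be a wave with a rising zero $z\in(0,r]$. Assume that its maximum $M$ on $[z,z+r]$ is attained in $[z,m]$ and that $\phi(m)=\xi M$. Then $\sum_{y\in Y}\phi(y)\geq0$.
\end{prop}
\begin{proof}
Normalize $M=1$. Then $\phi(\delta)=-1$ and $\delta<z$. If $\xi=1$ let $p=m$, and otherwise let $p<m$ be the peak of $z$. Replacing each $y>p+r$ by $p+r$ can only lower the sum, and $\sum_{x=\delta}^{p-1}\Delta\phi(x)=2$. So summation by parts gives
\[
\sum_{y\in Y}\phi(y)\geq\sum_{y\in Y,\,y<m}(\phi(y)-\xi)+\xi\sum_{x=\delta}^{p-1}\Delta\phi(x)\Bigl(G(x+r)-\frac N2\Bigr).
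\]
For $x<r$, the last bracket is at least $G(x)+\frac12(G(x+\delta)-G(x))$ by Proposition~\ref{prop:shift}. For $r\leq x<m$ it equals $N/2>G(x)$. Put $\Psi(y)=\phi(y)-\xi\phi(\min\{y,p\})$. All elements of $Y$ are at least $2\delta$, so we obtain
\[
\sum_{y\in Y}\phi(y)\geq\sum_{y\in Y,\,z\leq y<m}\Psi(y)-\sum_{y\in Y,\,y<z}D(y),\qquad D(y)=-\Psi(y)-\frac\xi2\bigl(\phi(y)-\phi(y-\delta)\bigr).
\]
On $[z,m]$ the function $\Psi$ is nonnegative and unimodal, and it vanishes at both ends.

\emph{Claim. If $y\in Y$, $y<z$ and $D(y)>0$, then $I=\{w\in[z,m]:\Psi(w)\geq D(y)\}$ contains at least $y$ integers.}

The claim and Lemma~\ref{lem:Y}(ii) show that $I$ contains at least $G(y)$ elements of $Y$. So for each $\alpha>0$, the first sum has at least as many terms $\geq\alpha$ as the second. Integrating over $\alpha$ proves the proposition.

To prove the claim, note that $\xi<1$. Let $\bar y=p+\delta-y$ and $g=\phi(y)-\phi(y-\delta)$. Lemma~\ref{lem:slopes}(i), with endpoints $\delta$ and $p$, gives $\phi(\bar y)\geq-\phi(y)$. Hence $I=[u,v]$ with $y<u\leq\bar y\leq p\leq v<m$. This settles the case $\delta=0$. For $\delta>0$ we have $g>0$ and
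\[
\phi(u)=-\phi(y)-\frac{\xi g}{2(1-\xi)},\qquad 1-\phi(v)=(1-\xi)(1+\phi(y))+\frac{\xi g}2\geq\Bigl(1-\frac\xi2\Bigr)g .
\]
Since $\phi'$ is unimodal, it is at most $g/\delta$ on $[y,p]$ or on $[p-r,y-\delta]$.

In the first case, $\bar y-u\geq\xi\delta/2$. By Lemma~\ref{lem:slopes}(ii) we have $|\phi'|\leq g/\delta$ on $[p,m]$, so $v-p\geq(1-\xi/2)\delta$. Together these give $v-u\geq y$.

In the second case, $|\phi'|\leq\xi g/\delta$ on $[p,m]$, so $v-p\geq(\xi^{-1}-\frac12)\delta$. If $\xi\leq\frac23$, then again $v-u\geq y$. Let $\xi>\frac23$. From $p+\delta/2\leq v<r+\delta$ we get $w:=\max\{p,2p-r\}\leq v$. It suffices to show $w+1-y\geq u$. This is clear if $w+1\geq p+\delta$. Otherwise $a=w+1-\bar y$ lies in $[y-\delta,y]$, and Lemma~\ref{lem:slopes}(i) gives
\[
\phi(y)+\phi(w+1-y)\geq\phi(a)+\phi(\bar y)\geq-g .
\]
Thus $\phi(w+1-y)\geq-\phi(y)-g\geq\phi(u)$, as required.
\end{proof}

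\subsection{Exceptional polytopes}
For exceptional polytopes we replace waves by damped sine functions, and we prove positivity with a margin that will absorb the error. Put
\[
\theta=\frac\pi r,\qquad \mu=\frac1{4r^2(2r-3)},\qquad \tau_0=\frac{\theta^2}{8\pi},\qquad \Sigma(\tau,z)=\sum_{y\in Y}e^{-\tau\theta y}\sin(\theta y-z).
\]

\begin{prop}\label{prop:exceptional}
Let $P$ be exceptional and $r\geq4$. Write $\xi=e^{-\pi\tau}$ and $\gamma=\arctan\tau$. Then $\Sigma(\tau,z)\geq\mu N$ in each of the following situations:
\begin{enumerate}
\item[(i)] $\frac14\leq\xi\leq\frac12$ and $z=\lambda\theta/2$;
\item[(ii)] $\tau\geq\tau_0$ and $\xi\geq\frac12$, for a suitable $z\in[\theta/2,3\pi/4]$ depending on $\tau$;
\item[(iii)] $\tau=\tau_0$ and $0\leq z-\gamma-\pi/2\leq\theta/4$;
\item[(iv)] $n<2r$ is even, $\tau=0$ and $z=\pi/2+(r-n/2)\theta$.
\end{enumerate}
\end{prop}

In the proof we multiply $Y$, $\lambda$, $x_j$, $y_j$ and $\eps$ by $\theta$ and keep their names. So $r$ becomes $\pi$, and $1$ becomes $\theta\leq\pi/4$. Note that $c\geq N/3$.

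\begin{proof}[Proof of \textup{(i)}]
With $u,v$ as in \eqref{eq:uv}, a pair $y\leq y'$ contributes
\[
e^{-\tau y}\bigl(\sin u-\xi^{2-(u+v)/\pi}\sin v\bigr).
\]
If $v\geq\pi$, the bracket is at least $\sin u$. Otherwise it is at least $(1-\varrho)\sin u$, where $\varrho=2^{u/\pi-2}g(v)/\sin u$ and $g(v)=2^{v/\pi}\sin v$. On $[0,\pi]$ the function $g$ is unimodal, with maximum below $1.45$ at $v_0=1.78\ldots$

For $u\leq\pi/6$, the bound $g(v)\leq g(3u)$ gives $\varrho\leq\frac34e^{0.89u-1.2u^2}<0.9$. For $\pi/6\leq u\leq v_0$ we have $\varrho\leq1.45\cdot2^{u/\pi-2}/\sin u<0.9$; by log-convexity it is enough to check this at the endpoints. For $u\geq v_0$ we have $\varrho\leq2^{2u/\pi-2}$. So every pair contributes a nonnegative amount.

The $c$ pairs with $y=y_j$ satisfy $\theta/2\leq u\leq\pi-3\theta/2$ and $e^{-\tau y}\geq\frac14$. Each of them contributes at least
\[
\tfrac14\min\bigl\{0.1\sin\tfrac\theta2,\ (1-2^{-3/r})\sin\tfrac{3\theta}2\bigr\}\geq\tfrac14\min\bigl\{\tfrac3{20r},\tfrac9{2r^2}\bigr\}\geq3\mu .\qedhere
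\]
\end{proof}

\begin{proof}[Proof of \textup{(ii)} and \textup{(iii)}]
Here $\tau\leq(\log2)/\pi<0.221$ and $1-\xi\geq2.26\tau$. Let
\[
\psi(u)=e^{-\tau u}(\cos u+\tau\sin u),\qquad\text{so that}\qquad\psi'(u)=-(1+\tau^2)e^{-\tau u}\sin u .
\]
Then $\psi(u+\pi)=-\xi\psi(u)$. The function $\psi$ increases on $[-\pi,0]$, decreases on $[0,\pi]$, and is concave on $[-\pi/2,0]$. Also $\psi(-u)\leq\psi(u)$ for $0\leq u\leq\pi$, and
\begin{equation}\label{eq:quad}
0.39u^2\leq1-\psi(u)\leq0.63u^2\qquad(|u|\leq\pi/4).
\end{equation}
Define $\sigma\in(0,\pi)$ by $\psi(\sigma)=\xi$. Then $\sigma<1.13$, because $\psi(1.13)/\xi$ increases with $\tau$ and is below $0.98$ at $\xi=\frac12$. We shall also use
\begin{equation}\label{eq:log}
\psi(a+b/2)\leq\psi(a)\psi(-b)\qquad\text{if }0<b\leq a\leq\pi/2\text{ and }\cot b-\cot a\geq2\tau .
\end{equation}
The right side is positive, so we may assume that the left side is. After taking logarithms, \eqref{eq:log} reads $\int_a^{a+b/2}(\cot u+\tau)^{-1}du\geq\int_0^b(\cot u-\tau)^{-1}du$. This holds because the first integrand increases, while the second is convex and vanishes at $0$.

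For a number $p$ chosen below, let $\phi(y)=\psi(y-p)$ and $z=p+\gamma-\pi/2$. Define
\[
\Phi(y)=\operatorname{Re}\frac{(1-i\tau)e^{(i-\tau)(y-p)}}{1+e^{-(i-\tau)\eps}},\qquad\text{so that}\qquad\phi(y)=\Phi(y)+\Phi(y-\eps).
\]
Then $\Phi(y)=A\psi(y-p_0)$, where $A\geq\frac12$ since $\phi(p)=1$, and
\[
p_0=p-\frac\eps2-\eta,\qquad 0\leq\eta=\arctan\Bigl(\tanh\frac{\tau\eps}2\tan\frac\eps2\Bigr)\leq\frac{\tau\eps}2 .
\]
Let $\eps'=\eps+\theta/2\leq\pi/2$. Cases (A) and (B) below cover (ii), and case (C) is (iii).
\begin{enumerate}
\item[(A)] $\sigma>\eps'$. We choose $p$ such that $p_0=\pi+\theta/4-\sigma$.
\item[(B)] $\sigma\leq\eps'$. We choose $p=\pi$.
\item[(C)] $\tau=\tau_0$ and $\pi\leq p\leq\pi+\theta/4$.
\end{enumerate}
In case (A) put $b=\eps'/(2-\xi)$ and $u=p+(1-\xi)b=p+\eps'-b$. Since $\eta\leq(1-\xi)b/2$, we have
\begin{equation}\label{eq:p}
\pi-\sigma\leq p\leq\pi-\sigma+\eps'-b/2,
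\end{equation}
and hence $u\leq\pi$. In cases (B) and (C) put $u=\pi$. In all cases $0.44\leq z\leq1.8$.

Let $T=\sum_{y\in Y}\phi(y)$. Then $T=\sqrt{1+\tau^2}\,e^{\tau p}\,\Sigma(\tau,z)$, and the factor in front is at most $1.025/\xi$. So it suffices to show
\begin{equation}\label{eq:goal}
T\geq\frac{\kappa N}{2r-3},\qquad\text{where }\kappa=0.026\,\theta^2/\xi .
\end{equation}
With $\hat\phi(y)=\phi(\min\{y,p\})$, $\Psi=\phi-\xi\hat\phi$ and $M=\hat\phi(\pi)$, we have
\[
T=\sum_{y\in Y_0}\phi(y)+\sum_j\Psi(y_j)+\xi\sum_j\bigl(\hat\phi(y_j)-\phi(x_j)\bigr).
\]

\emph{Step 1: the first sum is at least $-\xi Ml$.}
Each $y\geq\min\{p,\pi\}$ satisfies $\phi(y)\geq-\xi M$. Pair the other elements of $Y_0$ by \eqref{eq:reflect}. In cases (A) and (B), for $0\leq y\leq p/2$,
\[
\phi(y)+\phi(p-y)\geq\psi(-y)-\xi^{-1}\psi(y)\geq1-\xi^{-1}\geq-2\xi,
\]
because the second expression increases on $[0,\pi/2]$. In case (C), a pair contributes at least $-\xi^{-1}+\psi(-9\pi/16)>-1.4>-2\xi M$.

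\emph{Step 2: $\sum_{y_j<u}\Psi(y_j)\geq0$.}
For $0\leq x<\pi/2$, the sum $\phi(a-x)+\phi(a+x)$ has the sign of $\sin(a-z)-\cos(a-z)\tanh(\tau x)\tan x$. So if $|a-z|\leq\pi/2$ and this sum is nonnegative for some $x$, then it is nonnegative for all smaller $x$. We refer to this as \emph{moving inwards}.

In case (A), $\cot b-\cot\sigma\geq b^{-1}-\sigma^{-1}\geq(1-\xi)/\sigma\geq2\tau$. So \eqref{eq:p} and \eqref{eq:log} give
\[
\phi(\eps')+\phi(u-\eps')\geq-\xi^{-1}\psi(\sigma+b/2)+\psi(-b)\geq0 .
\]
Pair the $y_j<u$ by \eqref{eq:reflect}, and let $y\leq\bar y$ be a pair. If $\phi(y)\geq0$, both values of $\Psi$ are nonnegative. Otherwise moving inwards shows that $\eps'\leq y<u/2$ and $\phi(y)+\phi(u-y)\geq0$. It remains to see that $\Psi(\bar y)\geq(1-\xi)\phi(u-y)$. This is clear for $\bar y\leq p$. For $p<\bar y<u$, concavity gives
\[
\Psi(\bar y)\geq\psi(-(1-\xi)b)-\xi\geq(1-\xi)\psi(-b)\geq(1-\xi)\phi(u-y).
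\]

In cases (B) and (C) we have $\Psi(y_j)=(1-\xi)\phi(y_j)$. By Proposition~\ref{prop:chains}(i), $y_j+y_{c+1-j}\geq\pi+\eps$ and $\eps+\theta\leq y_j\leq\pi-\theta$. So it suffices to check one outer pair with sum $\pi+\eps$ and to move inwards. In case (B), $\cot\theta-\cot\eps'\geq\cot\theta-\cot\frac{3\theta}2\geq\frac12$. Thus \eqref{eq:log} gives $\psi(\eps+\theta)\leq\xi\psi(-\theta)$, that is, $\phi(\eps+\theta)+\phi(\pi-\theta)\geq0$. In case (C), \eqref{eq:quad} and $\xi\geq1-\theta^2/8$ give $\psi(3\theta/4)\leq\xi\psi(-\theta/4)$, and so $\phi(\eps)+\phi(\pi)\geq0$.

\emph{Step 3: single indices.}
All differences $\hat\phi(y_j)-\phi(x_j)$ are nonnegative. If $y_j<u$, then $x_j\leq\min\{y_j,p\}-\theta/2$; in case (A) this uses $(1-\xi)b\leq\eps'/3\leq\eps/2$. Hence
\[
\xi\bigl(\hat\phi(y_j)-\phi(x_j)\bigr)\geq\tfrac12\bigl(1-\cos\tfrac\theta2\bigr)\geq0.06\,\theta^2\geq\kappa .
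\]
If $y_j\geq u$, we are in case (A), and $\Psi(y_j)\geq\psi(\sigma-\theta)-\psi(\sigma)\geq e^{-\tau\sigma}(1-\cos\theta)\geq\kappa$.

\emph{Step 4: chains.}
Call an index $j>l$ \emph{redundant} if $y_j=y_{j-l}$. The other indices in a residue class modulo $l$ form a \emph{chain}. Relabel a chain by $1,\ldots,k$. By Proposition~\ref{prop:chains},
\[
k\leq r-2,\qquad x_1\leq\eps,\qquad x_j\leq y_j-\eps,\qquad 0\leq x_{j+1}-\eps\leq y_j,\qquad y_k\geq\pi-\eps .
\]
Let $C=\sum_{j=1}^k(\hat\phi(y_j)-\phi(x_j))$. We claim that $\xi(C-M)\geq\kappa$. After writing $\phi$ in terms of $\Phi$, we compare $\Phi(y_j-\eps)$ with $\Phi(x_j)$, and $\Phi(y_j)$ with $\Phi(x_{j+1}-\eps)$.

In case (A), $p_0\leq\pi-\eps$ and $\Phi$ increases on $[-\eps,p_0]$. Let $j$ be the first index with $y_j\geq p_0$. Drop all later terms and apply the comparisons to the earlier ones. This gives $C\geq\hat\phi(y_j)-\Phi(x_j)-\Phi(0)$. Now $\hat\phi(y_j)-\Phi(x_j)\geq1-A$. This is clear for $y_j\geq p$, and for $y_j<p$ the left side is at least $\Phi(y_j)\geq\Phi(p)=1-\Phi(p-\eps)$. Therefore
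\[
\xi(C-1)\geq A\bigl(\psi(\sigma-\tfrac\theta4)-\psi(\sigma)\bigr)\geq\tfrac\theta8e^{-\tau\sigma}\sin\theta\geq0.08\,\theta^2\geq\kappa .
\]

In cases (B) and (C), $\pi-\eps\leq p_0<\pi$, and all comparisons hold. Indeed, if $y_j>p_0$, then $\Phi(y_j)\geq A\psi(\eps)\geq A\psi(-\eps)\geq\Phi(x_{j+1}-\eps)$, because $x_{j+1}-\eps\leq\pi-2\eps$. Thus
\begin{equation}\label{eq:chain}
C\geq\Phi(y_k)+\xi^{-1}\Phi(\pi+x_1-\eps).
\end{equation}
The two arguments are multiples of $\theta$ in $[\pi-\eps,\pi)$ and $(\pi-\eps,\pi]$, respectively.

In case (B), $\Phi(\pi-\eps)+\Phi(\pi)=1$ and
\[
0\leq\Phi(\pi-\eps)-\Phi(\pi)=\frac{\sinh\tau\eps-\tau\sin\eps}{\cosh\tau\eps+\cos\eps}\leq\sinh\frac{\pi\tau}2-\tau\leq0.61\tau\leq0.41\,\frac{1-\xi}{1+\xi}.
\]
Hence $\xi(C-M)\geq(1+\xi)\Phi(\pi)-\xi\geq0.29(1-\xi)$.

In case (C), $p_0$ is within $\theta/4$ of $\pi-\eps/2$. So a multiple of $\theta$ in $(\pi-\eps,\pi)$ is closer to $p_0$ than either endpoint, by at least $\theta/2$. For $0<v\leq w-\theta/2$ and $w\leq\pi/4$ we have
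\[
\frac{1-\psi(\pm w)}{1-\psi(\pm v)}\geq e^{-\pi\tau}\,\frac{1-\cos w}{1-\cos v}\geq e^{\theta/2-\theta^2/8}>1 ,
\]
for all choices of signs. So $\Phi$ is larger at such a multiple than at both endpoints, and $C\geq\Phi(\pi-\eps)+\xi^{-1}\Phi(\pi)$. By \eqref{eq:quad} we again get $\xi(C-M)\geq(1-\xi)\Phi(\pi)\geq0.29(1-\xi)$. Since $\tau\geq\tau_0$ and $\xi\geq\frac12$ imply $\xi(1-\xi)\geq0.11\,\theta^2$, the claim follows in both cases.

Suppose that there are $c'$ redundant indices. Apply Step~3 to these and Step~4 to the $l$ chains. With Steps~1 and~2 we obtain $T\geq\kappa(l+c')$. As $N=l+2c\leq(2r-3)l+2c'$, this proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of \textup{(iv)}]
Let $r'=n/2<r$, $\theta'=\pi/r'$ and $v_j=r'-q_j$. Then $\Sigma(0,z)=\sum_j\cos\theta v_j$. The derivation of \eqref{eq:chain} used only parts (i) and (ii) of Proposition~\ref{prop:chains}. So it applies with $r'$ in place of $r$, $\tau=0$ and $p=\pi$, where it gives $C\geq1$ for each of the $l$ chains. The $l$ remaining elements contribute at least $-1$ each. Hence $\sum_j\cos\theta'v_j\geq0$. The difference
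\[
\cos\theta v-\cos\theta'v=2\sin\frac{(\theta'+\theta)v}2\,\sin\frac{(\theta'-\theta)v}2
\]
is nonnegative for $|v|\leq r'$, and it is at least $4/r^3$ for $1\leq|v|\leq r'-1$. At least $2c\geq2N/3$ of the $v_j$ lie in the latter range. Thus $\Sigma(0,z)\geq8N/(3r^3)\geq\mu N$.
\end{proof}

\section{Real-rootedness}\label{sec:roots}

For $k\in\Z$ let
\[
F_k(t)=\sum_jB(jr-k)\,t^j,\qquad\text{where}\quad\sum_mB(m)t^m=(1+t+\cdots+t^{r-1})^n .
\]
Then $h^\ast(rP)=\sum_jF_{q_j}$ by \cite[Lemma~3.1]{J}. The definition gives $F_{k+r}=tF_k$ and $F_{n-k}(t)=t^nF_k(1/t)$. Moreover, $(F_k-F_{k+1})/(1-t)$ is the polynomial $F_k$ formed with $n-1$ in place of $n$. Hence $k\mapsto F_k(t)$ is a wave of order $n$ with multiplier $-t$ for $-1\leq t<0$. Likewise $y\mapsto F_{2r-y}(t)$ is a wave of order $n$ with multiplier $-1/t$ for $t\leq-1$.

By \cite[Proposition~3.4]{J}, $F_0$ has only simple, negative roots, and $F_k/t$ strictly interlaces $F_0$ for $0<k<r$. By \eqref{eq:range}, $F_0$ has degree $n-2$. Let $t_1>\cdots>t_{n-2}$ be its roots, and put $t_0=0$. Interlacing gives
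\begin{equation}\label{eq:signs}
(-1)^jF_k(t_j)>0\qquad(0<k<r,\ 1\leq j\leq n-2).
\end{equation}

\begin{prop}\label{prop:points}
For $1\leq j\leq n-2$ there is a $u_j\in[t_j,t_{j-1})$ with $(-1)^jh^\ast(rP)(u_j)\geq0$.
\end{prop}
\begin{proof}
If $t_j\geq-1$, then $u_j=t_j$ works by \eqref{eq:signs} and Proposition~\ref{prop:general}(i). So let $t_j<-1$. For $t\in I=[t_j,\min\{t_{j-1},-1\}]$ put $\phi_t(y)=(-1)^jF_{2r-y}(t)$. We need a $t\neq t_{j-1}$ with $\sum_{y\in Y}\phi_t(y)\geq0$. Since $\phi_t(0)\leq0$, the wave $\phi_t$ has a rising zero $z_t\in[0,r]$. By \eqref{eq:signs}, $z_t=0$ exactly for $t=t_{j-1}$, and $z_t=r$ exactly for $t=t_j$.

\medskip
\emph{Case 1: $P$ is not exceptional.}
Let $m=r+\delta\leq3r/2$, and consider the continuous function
\[
\Gamma(t)=\max_{[m,2r]}\phi_t-\xi\max_{[0,2r]}\phi_t,\qquad\xi=-1/t .
\]
Lemma~\ref{lem:sandwich}(i) at $x=r/2$ gives $\Gamma(t_j)\geq0$. At the right end of $I$ we have $\Gamma(t_{j-1})<0$ or $\Gamma(-1)\leq0$. So $\Gamma$ has a zero $t\neq t_{j-1}$. If $t<-1$, then $\phi_t$ satisfies the hypotheses of Proposition~\ref{prop:ordinary}.

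If $t=-1$, the maximum is attained at some $p\geq m$. Put $a=2r-n/2$, which lies in $[r,m]$ by Lemma~\ref{lem:Y}(iii). We have $\phi_{-1}(2a-y)=(-1)^n\phi_{-1}(y)$. For odd $n$ this would put a zero at $a\in(z_t,p]$, which is impossible. So $n$ is even, and the maximum is attained on all of $[2a-p,p]$, in particular at $m$. Proposition~\ref{prop:ordinary} applies again.

\medskip
\emph{Case 2: $P$ is exceptional.}
We have $\phi_{t_j}(\lambda/2)<0$. If $\phi_t(\lambda/2)\geq0$ for some $t\in I$ with $t\leq-3$, then $z_t=\lambda/2$ for some $t\leq-3$, and Proposition~\ref{prop:general}(ii) applies. So we may assume that
\begin{equation}\label{eq:remaining}
t_{j-1}>-3,\qquad\text{and}\qquad\phi_{-3}(\lambda/2)<0\ \text{ if }t_j\leq-3 .
\end{equation}

Since $3(r+1)/2\leq n\leq2r$, we have $r\geq3$. Suppose first that $r=3$. Then $n=6$, and Proposition~\ref{prop:chains} shows that $h$ is $c(t^2+t^4)$ plus $l\leq c$ further monomials. Here
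\begin{gather*}
F_0=1+50t+141t^2+50t^3+t^4,\\
F_1=21t+126t^2+90t^3+6t^4,\qquad F_2=6t+90t^2+126t^3+21t^4,
\end{gather*}
and $t_4<-3<t_3<-2$ and $t_2>-1$. As $F_6(-3)+F_5(-3)=1386>0$, condition \eqref{eq:remaining} excludes $j=4$. At $t=-1.1$ the values of $F_0,\ldots,F_5$, rounded to one decimal, are $51.5$, $18.4$, $-34.7$, $-56.7$, $-20.2$ and $38.1$. Thus $F_2+F_4+F_k<0$ for $0\leq k\leq5$, and $u_3=-1.1$ works.

Now let $r\geq4$, so that $n\geq8$. Let $t=-e^{\pi\tau}\in[-4,-1]$. In the expansion
\[
F_k(t)=\frac{(1-t)^n}r\sum_{\omega^r=t}\frac{\omega^k}{(1-\omega)^n}
\]
we single out the two terms $\omega_\pm=e^{(\tau\pm i)\theta}$. Every other $\omega$ satisfies
\[
\frac{|1-\omega_\pm|^2}{|1-\omega|^2}\leq\frac{\sinh^2(\tau\theta/2)+\sin^2(\theta/2)}{\sinh^2(\tau\theta/2)+\sin^2(3\theta/2)}\leq\frac15 .
\]
Indeed, after dividing by $\sin^2(\theta/2)$ one sees that the middle term increases with $\tau$ and $\theta$, and it equals $\frac15$ for $r=4$ and $t=-4$. Furthermore,
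\[
\frac{r-2}2\,5^{-n/2}\leq\frac{r-2}2\,5^{-3(r+1)/4}\leq\mu .
\]
The last inequality reads $320\leq5^{15/4}$ for $r=4$, and $(r-2)r^2(2r-3)$ grows by a factor less than $5^{3/4}$ in each further step. Computing the argument of $1-\omega_-$, we conclude that for integers $y$
\begin{equation}\label{eq:approx}
F_{2r-y}(t)=C(t)\,e^{-\tau\theta y}\bigl(\sin(\theta y-\zeta(t))+e_y(t)\bigr),\qquad|e_y(t)|\leq\mu .
\end{equation}
Here $C$ is continuous and nowhere zero, and
\[
\zeta(t)=n\beta+\Bigl(r-\frac n2\Bigr)\theta+\begin{cases}\pi/2&n\text{ even},\\0&n\text{ odd},\end{cases}\qquad\beta=\arctan\Bigl(\tanh\frac{\tau\theta}2\cot\frac\theta2\Bigr).
\]
In our range $0.76\leq d\beta/d\tau\leq1$.

Let $t^\ast=-e^{\pi\tau_0}$. On $[t^\ast,-1]$ we have $n\beta\leq\theta/4$. As $r-n/2\leq(r-3)/4$, it follows that $\theta/2\leq\zeta\leq3\pi/4$ there. So $F_0$ has no root in $[t^\ast,-1]$, and $t_j<t^\ast$.

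Since $\phi_t(0)\leq0$, we can shift $\zeta$ by a multiple of $\pi$ so that, on $I\cap[-4,-1]$, formula \eqref{eq:approx} holds for $\phi_t$ with $C(t)>0$ and $-2\mu\leq\zeta(t)\leq\pi+2\mu$. No shift occurs if $t_{j-1}>t^\ast$. The values $\phi_t(0)$ and $\phi_t(1)$ show that $\zeta(t_{j-1})\leq2\mu$ and $\zeta(t_j)\geq\pi-2\mu$, whenever these points lie in $[-4,-1]$. By \eqref{eq:approx} it now suffices to find a $t\neq t_{j-1}$ with $\Sigma(\tau,\zeta(t))\geq\mu N$.

Suppose that $t_{j-1}>t^\ast$ and $n$ is even. If $n<2r$, take $t=-1$ and use Proposition~\ref{prop:exceptional}(iv). If $n=2r$, take $t=t^\ast$, where $\gamma\leq n\beta\leq\theta/4$, and use Proposition~\ref{prop:exceptional}(iii).

In the remaining cases consider the nonempty interval $J=I\cap[-4,t^\ast]$. For $t\in J$, the set
\[
Z(t)=\{z\in[\theta/2,3\pi/4]:\Sigma(\tau,z)\geq\mu N\}
\]
is an interval, because $\Sigma$ is a sinusoid in $z$. It is nonempty by Proposition~\ref{prop:exceptional}(i) and (ii). The two closed sets
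\[
J_-=\{t\in J:\zeta(t)\leq\max Z(t)\},\qquad J_+=\{t\in J:\zeta(t)\geq\min Z(t)\}
\]
cover $J$.

The right end of $J$ lies in $J_-$. This is clear if it is $t_{j-1}$. Otherwise it is $t^\ast$ and $n$ is odd, so $\zeta(t^\ast)\leq\pi/4$, while $\pi/2+\gamma\in Z(t^\ast)$ by Proposition~\ref{prop:exceptional}(iii).

The left end of $J$ lies in $J_+$. This is clear if it is $t_j$. Otherwise it is $-4$. By \eqref{eq:remaining} we have $\phi_{-3}(\lfloor\lambda/2\rfloor)\leq0$, so $\zeta(-3)\geq(\lambda-1)\theta/2-2\mu$. Also
\[
\zeta(-4)-\zeta(-3)\geq\frac{8\cdot0.76}\pi\log\frac43>0.55>\frac\theta2+2\mu .
\]
Hence $\zeta(-4)\geq\lambda\theta/2$, and $\lambda\theta/2\in Z(-4)$.

As $J$ is connected, some $t$ lies in $J_-\cap J_+$. Then $\zeta(t)\in Z(t)$, and $t\neq t_{j-1}$ because $\zeta(t)\geq\theta/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, first part]
For $r\geq s$ this is \cite[Theorem~1.1]{J}. Otherwise \eqref{eq:range} holds. Then $h^\ast(rP)$ has constant term $1$, nonnegative coefficients and degree $n-1$. Take $u_0=0$, the points of Proposition~\ref{prop:points}, and a sufficiently negative $u_{n-1}$. Then $u_0>\cdots>u_{n-1}$ and $(-1)^jh^\ast(rP)(u_j)\geq0$ for all $j$.

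Let $g$ be the polynomial of degree $n-1$ with $g(u_j)=(-1)^j$. For every $\alpha>0$, the polynomial $h^\ast(rP)+\alpha g$ has $n-1$ real roots. Letting $\alpha\to0$ shows that $h^\ast(rP)$ is real-rooted. Its roots are negative because it is positive on $[0,\infty)$.
\end{proof}

\section{Optimality of bounds}\label{sec:opt}

For $1\leq s\leq d$, let $r_0(s,d)$ be the least positive integer such that $h^\ast(rP)$ is real-rooted for all $r\geq r_0(s,d)$ and all $d$-dimensional lattice polytopes with $\deg h^\ast(P)=s$. By \cite[Section~6]{J}, $r_0(s,d)=s$ for $s\leq(d+1)/2$. This gives the second part of Theorem~\ref{thm:main} for odd $d$. The next proposition gives it for even $d$.

\begin{prop}\label{prop:even}
Let $d=2r\geq2$. There is a $d$-dimensional lattice simplex $P$ with $\deg h^\ast(P)=r+1$ such that $h^\ast(rP)$ has a non-real root.
\end{prop}
\begin{proof}
For $b\geq1$, let $P$ be the convex hull of the unit vectors in $\R^{2r+1}$, taken with respect to the lattice
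\[
\Z^{2r+1}+\Z\cdot\tfrac1{2b+1}(1,-1,\ldots,1,-1,\ 1,1,-2).
\]
Counting the points of the fundamental parallelepiped gives $h^\ast(P)=1+b(t^r+t^{r+1})$. For $r=1$ take $b=1$.

For $r\geq2$ take $b=B(r)=\binom{3r}r-(2r+1)$, and write
\[
h^\ast(rP)=F_0+bt(F_0+F_1)=1+c_1t+c_2t^2+c_3t^3+\cdots .
\]
Then $c_1=2b$. Since $B(r-1)=\frac13\binom{3r}r$, we have $c_2\geq\frac43b^2$. We also have $c_3<\frac8{27}b^3$. For $r=2$ this holds as $b=10$ and $c_3=150$. For $r\geq3$ we use
\[
\frac{c_3}{b^3}=\frac{B(3r)+b\bigl(B(2r)+B(2r-1)\bigr)}{b^3}\leq\frac1{b^3}\binom{5r}{2r}+\frac3{2b^2}\binom{4r}{2r}.
\]
The right side is below $\frac14$ for $r=3$. It decreases with $r$, because in each step $b$ grows by a factor at least $5$, while the binomial coefficients grow by factors less than $29$ and $16$.

Suppose that $h^\ast(rP)=\prod_i(1+\alpha_it)$ with $\alpha_i>0$. By the Cauchy--Schwarz inequality,
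\[
0\leq\sum_i\alpha_i\sum_i\alpha_i^3-\Bigl(\sum_i\alpha_i^2\Bigr)^2=3c_1c_3-c_2(4c_2-c_1^2)\leq6bc_3-\frac{16}9b^4<0,
\]
a contradiction.
\end{proof}

Consequently $r_0(s,d)=s$ for all $s\leq\lceil(d+1)/2\rceil$, and
\[
\max_s\,r_0(s,d)=\Bigl\lceil\frac{d+1}2\Bigr\rceil .
\]

\section{Open questions}\label{sec:open}

Jochemko's question \cite[Question~1]{J} asks for $r_0(s,d)$ for each pair $(s,d)$. For an individual degree $s>\lceil(d+1)/2\rceil$ we have proved only the upper bound.

\begin{quest}
For which $s>\lceil(d+1)/2\rceil$ is $r_0(s,d)=\lceil(d+1)/2\rceil$?
\end{quest}

The roots of $h^\ast(rP)$ are distinct for $r\geq\min\{s+1,d\}$ \cite{J}. The sign conditions in Proposition~\ref{prop:points} are weak inequalities, so they do not exclude double roots in the new range.

\begin{quest}
Are the roots of $h^\ast(rP)$ distinct for all $r>(d+1)/2$?
\end{quest}

\end{document}
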